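\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Marginal Pinning of Strings with Nonlocal Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the marginal dimension, the pinning length $L_c$ of a thermally fluctuating string in a weak short-range random potential is exponentially large. We determine it rigorously, up to a constant factor, for strings with dispersive elasticity. A line in 3D space with tension $\epsilon_0\ln(1/k\xi)$ has $L_c\asymp\xi\exp[(8\pi T^3/\epsilon_0\Delta)^{1/2}]$, where $\Delta$ is the disorder strength. For the elastic kernel $|k|^{1+2/n}$ in $n\ge3$ transverse dimensions, $L_c\propto g_0^{\eta}e^{1/g_0}$, with $g_0$ the bare coupling and $\eta>0$ an explicit two-loop exponent. For local elasticity this exponent vanishes and $L_c\asymp(\epsilon\xi^2/T)\exp(4\pi T^3/\epsilon\Delta)$.
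\end{abstract}

\maketitle

At high temperature, a string in a random potential is governed by thermal fluctuations on short scales and by disorder beyond a pinning length $L_c$. For local elasticity $\epsilon$, the case of $n=2$ transverse dimensions is marginal. Gorokhov and Blatter \cite{GB} obtained $\ln L_c\approx(32/\pi)T^3/\epsilon\Delta$ from a one-loop functional renormalization group and noted that the dynamic renormalization group \cite{DRG} gives the coefficient $4\pi$. They left open the prefactor, which they expected to be a power of $T$ fixed at two loops. For the lattice polymer these questions have since been settled. Berger and Lacoin \cite{BL} found the exponent, which corresponds to $4\pi$. The bounds of Berger, Caravenna and Turchi \cite{BCT} and of Berger and Nakajima \cite{BN} together give the free energy up to a constant factor. With transversely correlated disorder, the leading exponent is known on the lattice \cite{BC} and its order of magnitude in the continuum \cite{CRW}.

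These proofs all use the Markov property of the string. Vortex lines and dislocations have a dispersive line tension \cite{RMP}, which destroys this property, so that even the two-replica problem has no transfer matrix. In this Letter we determine $L_c$ up to a constant factor for such strings. To our knowledge not even the exponent had been established for them. We find that dispersion can change the temperature dependence of the exponent, and that it can produce a two-loop prefactor of the kind anticipated in Ref.~\cite{GB}.

The free string $u(z)\in\mathbb{R}^n$ has elastic kernel $\epsilon(k)k^2$. Its components are independent Gaussian processes with stationary increments of variance
\[
V(z)=2T\int\frac{dk}{2\pi}\,\frac{1-\cos kz}{\epsilon(k)k^2}.
\]
We treat two marginal classes.
\begin{itemize}
\item[I.] Here $n=2$, $V'(z)=\int_{[0,\infty)}e^{-tz}\varrho(dt)$ with a positive measure $\varrho$, and the dispersion $\theta(z)=z|V''(z)|/V'(z)$ satisfies $\int_0^\infty\theta^2\,dz/z\le A$. This includes local and logarithmic line tensions, as we check at the end.
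\item[II.] Here $n\ge3$ and $V(z)=(T/\epsilon)z^{2/n}$, which corresponds to a kernel $\propto|k|^{1+2/n}$. The derivative $V'$ has the same representation, with $\theta=1-2/n$. We set $A=0$.
\end{itemize}
The potential $U(u,z)$ is centered Gaussian with correlator $K_0(u-u')\delta(z-z')$, where $K_0(u)=\Delta\xi^{-n}\varphi(u/\xi)$. The shape $\varphi$ is a continuous, positive definite probability density with $\varphi(u)=O(|u|^{-n-3})$. We write $E$ for the average over independent free strings, $\EE$ for the disorder average, and $\langle\cdot\rangle$ for the Gibbs average in a given sample. The disorder acts on the segment $[0,L]$, and
\[
Z_L=E\exp\Big[-\frac1T\int_0^LU(u(z),z)\,dz-\frac{K_0(0)L}{2T^2}\Big].
\]

We measure pinning in two ways. For $u(0)=0$, let $f_L=-\EE\ln Z_L$. Then $Tf_L$ is the difference between the quenched and annealed free energies, and $L_c$ is the length over which it grows by $T$. Second, let $u(0)$ be an independent centered Gaussian of variance $V(L)$ per component, which we call a \emph{soft start}. The effect of disorder on the wandering is
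\[
W(L)=\sup_{|O|\le1}\EE\,|\langle O\rangle-EO|,
\]
where $O$ ranges over functions of $u(L)-u(0)$.

Define the microscopic length $\ell$ by $V(\ell)=\xi^2$, and put $\gamma=\Delta\ell/T^2\xi^n$. In class I, define $L_*$ by
\begin{equation}
\frac{\Delta}{4\pi T^2}\int_\ell^{L_*}\frac{dz}{V(z)}=1.
\label{LI}
\end{equation}
In class II, put $g_0=(\Delta/T^2)(\epsilon/4\pi T)^{n/2}$ and
\begin{equation}
L_*=\ell\,g_0^{\eta}\,e^{1/g_0},\qquad
\eta=\int_0^\infty\frac{dx}{x}\Big\{[1-\rho(x)^2]^{-n/2}-1\Big\},\qquad
\rho(x)=\frac{1+x^{2/n}-(1+x)^{2/n}}{2x^{1/n}}.
\label{LII}
\end{equation}
Our main result is that both criteria give $L_c\asymp L_*$, where $\asymp$ means equality up to a bounded factor.

\medskip\noindent
\textbf{Theorem.} \emph{There are constants $c,C>0$, depending only on $n$, $\varphi$ and $A$, such that for $\gamma\le c$,}
\begin{equation}
\frac{c}{L_*}\le\liminf_{L\to\infty}\frac{f_L}{L}\le\limsup_{L\to\infty}\frac{f_L}{L}\le\frac{C}{L_*}.
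\label{main}
\end{equation}
\emph{Moreover, $W(L)\le C[\ln(L_*/L)]^{-1/2}$ for $\ell\le L\le cL_*$, whereas $W(L)\ge c$ for some $L\in[cL_*,CL_*]$.}
\medskip

We first show that the terms of the replica expansion approximately factorize across long gaps between collisions. We then sum the expansion by an exact renormalization group in the largest gap. Finally we pass from two and three replicas to the quenched system.

\medskip
{\it Thermal fluctuations:}
We use units $\xi=\ell=1$, let constants change from line to line, and set $\kappa=1/n$ and $a=\kappa/4$. The function $V$ is concave. In class I, Cauchy--Schwarz gives $V'(z')/V'(z)\le\exp\sqrt{A\ln(z/z')}$ for $z'\le z$. Hence in both classes
\begin{equation}
V'(z')\le C(z/z')^{1-\kappa}V'(z),\qquad zV'(z)\asymp V(z),\qquad V(z')\le C(z'/z)^\kappa V(z).
\label{reg}
\end{equation}
The return density of two replicas is $p(r)=[4\pi V(r)]^{-n/2}$. With $r=e^l$, the quantity $b(l)=rp(r)$ is constant in class II, and in both classes
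\begin{equation}
b(l)\le b(l+h)\le Ce^{\sqrt{Ah}}\,b(l),\qquad h\ge0.
\label{slow}
\end{equation}
We also need $\omega(r)=\sup_z\theta(z)\min(z/r,r/z)^a$. Since $|V''|$ decreases, $\theta(z)^2\le C\int_{z/2}^z\theta^2\,dz'/z'$. Thus $\omega\le C$, and in class I also $\int\omega^2\,dl\le C$.

For a step function $f$ and one component of $u$, the variance of $\int f\,du$ is
\begin{equation}
\cV(f)=V'(\infty)\int f^2+\frac14\iint|V''(|z-z'|)|\,[f(z)-f(z')]^2\,dz\,dz'.
\label{form}
\end{equation}
Indeed, the two sides are quadratic forms that agree on indicators of intervals. Suppose $f$ is supported in an interval, and let $x$ be the distance from a chosen end. Keeping only pairs with one point beyond that end gives
\begin{equation}
\cV(f)\ge\frac12\int f(x)^2V'(x)\,dx.
\label{hardy}
\end{equation}

\medskip
{\it Perturbation theory:}
The field $H(u)=-T^{-1}\int U\,dz$ has covariance $\gamma R(u,u')$, with $R(u,u')=\int_0^L\varphi(u-u')\,dz$. Therefore $\EE Z_L^j=E\exp(\gamma\sum_{\alpha<\beta}R_{\alpha\beta})$. For $j\le3$, the expansion in $\gamma$ is a sum over \emph{clusters} $\tau$. A cluster is a set of points $z_1<\dots<z_m$, each labelled by a pair of replicas. Its diameter is $s=z_m-z_1$. Its rank is $d=1$ if all labels agree and $d=2$ otherwise. Its weight $w(\tau)$ is
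$E\prod_i\varphi(u_{\alpha_i}(z_i)-u_{\beta_i}(z_i))$,
integrated with Lebesgue measure over the $d$ relative starting positions. We have $w\le\varphi(0)^{m-d}$, and $w=1$ for a single point.

Cut $\tau$ at a gap of length $r\ge1$ into $\tau_-$ and $\tau_+$, and let $\sigma=(s_-+s_+)/r$. We claim that
\begin{equation}
w(\tau)\le Ce^{C\sqrt\sigma}\,p(r)^{d_-+d_+-d}\,w(\tau_-)w(\tau_+).
\label{cut1}
\end{equation}
For $d=1$, the ratio $Q=w(\tau)/[p(r)w(\tau_-)w(\tau_+)]$ also satisfies
\begin{equation}
|Q-1|\le C\omega(r)\sigma^ae^{\sigma/4}+Cr^{-\kappa}.
\label{cut2}
\end{equation}
Finally, cut a rank-one cluster at two gaps $r_1,r_2\ge r\ge1$ into three pieces whose diameters sum to $\sigma r$, with $\sigma\le c$. Then
\begin{equation}
\frac{w(\tau)}{w(\tau_1)w(\tau_2)w(\tau_3)}=\frac{p(r_1)p(r_2)}{(1-\rho^2)^{n/2}}\,[1+O(\sigma^a+r^{-\kappa})],\qquad
\rho=\frac{V(r_1)+V(r_2)-V(r_1+r_2)}{2\sqrt{V(r_1)V(r_2)}}\le\frac12.
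\label{cut3}
\end{equation}

To prove these claims, call a continuous function \emph{doubly positive} if it is nonnegative and positive definite. Products of such functions are doubly positive, as are their Gaussian or Lebesgue integrals over some of the variables. Thus $w(\tau)$ is the Gaussian average $I(\Sigma)$ of a doubly positive function of the increments between consecutive points, $\Sigma$ being their covariance. The Fourier representation shows that $I(\Sigma)$ decreases with $\Sigma$. The real-space representation shows that $\sqrt{\det\Sigma}\,I(\Sigma)$ increases with $\Sigma$. Given another covariance $\Sigma_0$, choose coordinates with $\Sigma_0=1$ and $\Sigma={\rm diag}(\lambda_i)$, and compare both with ${\rm diag}(\max(1,\lambda_i))$. This gives
\begin{equation}
\Big|\ln\frac{I(\Sigma)}{I(\Sigma_0)}\Big|\le\frac12\sum_i|\ln\lambda_i|\le\frac12\,(1+|\ln\lambda_{\min}|)\,\|\Gamma\|_1,
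\label{comp}
\end{equation}
where $\|\Gamma\|_1$ is the trace norm of $\Gamma=\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}-1$.

We obtain $\Sigma_0$ by deleting the correlations among three groups: the increments in $\tau_-$, those in $\tau_+$, and the increment across the gap. It suffices to treat one of the at most $3n$ independent scalar components. By (\ref{form}), the covariance between the two pieces has kernel $-\frac12\int\varrho(dt)\,te^{-t(r+x+x')}$, where $x,x'$ are distances from the gap. This is a mixture of rank-one kernels. By (\ref{hardy}), the corresponding block of $\Gamma$ has trace norm at most
\[
\int\varrho(dt)\,te^{-tr}\int_0^{\sigma r}\frac{e^{-2tx}}{V'(x)}\,dx
=\int_0^{\sigma r}\frac{|V''(r+2x)|}{V'(x)}\,dx
\le\frac12\int_r^{r+2\sigma r}\theta\,\frac{dz}{z}\le C\omega\sigma^a.
\]
The covariance of $\int f\,du$ in one piece with the gap increment is $-\frac12\int f(x)[V'(x)-V'(x+r)]\,dx$. By (\ref{hardy}), the squared norm of this rank-one block is at most
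\begin{equation}
\int_0^{\sigma r}\frac{V'(x)}{2V(r)}\Big[1-\frac{V'(x+r)}{V'(x)}\Big]^2dx\le C\omega^2\sigma^{2a}.
\label{gap}
\end{equation}
Here we used (\ref{reg}) and bounded the bracket by $\int_x^{x+r}\theta\,dz/z$. That integral is at most $C\omega(r/x)^a$ for $x<r$ and $C\omega(r/x)^{1-a}$ for $x>r$. Altogether $\|\Gamma\|_1\le C\omega\sigma^a$.

To bound $\lambda_{\min}$, write $f=f_-+f_0+f_+$ with $f_0$ constant on the gap. By (\ref{reg}) and Young's inequality, both $\cV(f_0)$ and the covariance of $f_-$ with $f_+$ are at most $CV'(r)\int f^2$ in modulus. By (\ref{hardy}), this is at most $C(1+\sigma)\cV(f)$. Since $\cV(f_-+f_+)\le2\cV(f)+2\cV(f_0)$, we get
\[
\cV(f_-)+\cV(f_0)+\cV(f_+)\le C(1+\sigma)\cV(f),
\]
that is, $\lambda_{\min}\ge c/(1+\sigma)$. The right side of (\ref{comp}) is therefore at most $C\omega\sigma^a[1+\ln(1+\sigma)]$.

Under $\Sigma_0$ the two pieces are linked only by the Gaussian density of the gap increment, in the $d_-+d_+-d$ relative coordinates that they share. Bounding this density by its maximum proves (\ref{cut1}). For $d=1$ the density is $p(r)\exp[-|\zeta_+-\zeta_-|^2/4V(r)]$, where $\zeta_\pm$ are the separations of the replicas at the two facing points. Under the normalized weight of its piece, each $\zeta$ has density $\varphi\psi/w$ with $\psi$ doubly positive. The positive definite function $\varphi*\psi$ is largest at the origin, where it equals $w$. Also $|u|^2\varphi(u)\le C\int\varphi(u-u')(1+|u'|)^{-n-1}du'$. Hence $\zeta$ has a bounded second moment, and (\ref{cut2}) follows.

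For (\ref{cut3}), we decouple the three pieces from each other and from the gaps, but keep the joint law of the two gap increments. Their correlation is $-\rho+O(\sigma^\kappa)$, the error being due to the diameter of the middle piece. The block estimates above, with the bracket in (\ref{gap}) replaced by $1$, also hold for non-adjacent groups. They give $\|\Gamma\|_1\le C\sigma^a\le1/2$. We apply (\ref{comp}) and average the joint density of the two increments over the separations $\zeta$, which proves (\ref{cut3}).

We also need a version for many cuts. If $\tau$ is cut into $j$ pieces at gaps of length at least $r\ge1$, then
\begin{equation}
p(r)^dw(\tau)\le C^je^{s/2r}\prod_{i=1}^jp(r)^{d_i}w(\tau_i).
\label{chain}
\end{equation}
To see this, apply (\ref{cut1}) recursively, always halving the number of pieces. At depth $i$ there are at most $2^i$ disjoint groups, whose logarithmic costs sum to at most $C(2^i+\sqrt{2^is/r})$. The sum over depths is at most $C(j+\sqrt{js/r})\le C'j+s/2r$.

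\medskip
{\it Renormalization group:}
The two-replica problem is that of a Gaussian manifold attracted by a point. Such models were renormalized perturbatively in Refs.~\cite{DDG,PW}, and the repulsive fixed point was constructed in Ref.~\cite{MS}. We need bounds for the attractive flow that hold to all orders. Our real-space scheme is similar in spirit to that of Ref.~\cite{AYH}.

Let $\mu_r$ be the measure $\gamma^mw(\tau)\,dz_2\cdots dz_m$ on clusters with $z_1=0$ and all gaps at most $r=e^l$. Let $G$ be the mass of those with all labels equal to $12$. The running coupling is $g=bG$, which increases with $l$. The irrelevant terms are collected in
\[
N(r)=rp(r)\int_{d=1}(s/r)^ae^{s/r}\,d\mu_r+rp(r)^2\int_{d=2}e^{s/r}\,d\mu_r.
\]
We show that, for a small constant $g_*$,
\begin{equation}
N(r)\le Cg(r)^2\qquad\text{whenever }g(r)\le g_*.
\label{irr}
\end{equation}

Fix a large $B$. For $1\le r\le B$, the bound $w\le\varphi(0)^{m-d}$ gives $G=\gamma+O(\gamma^2)$ and $N=O(\gamma^2)$. Now cut each cluster of $\mu_{Br}$ at all gaps longer than $r$. Uncut clusters enter $N(Br)$ with an extra factor of at most $B^{-a}b(l+\ln B)/b(l)$ in rank one and $B^{-1}[b(l+\ln B)/b(l)]^2$ in rank two. By (\ref{slow}), both are below $1/2$ for large $B$. For $j\ge2$ pieces we use (\ref{chain}) and $s\le\sum_is_i+jBr$. Integrating over the $j-1$ gaps bounds the contribution by $[C(g+N)]^j$, with $C$ depending on $B$. Thus, for small $g+N$,
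\[
N(Br)\le\tfrac12N(r)+C[g(r)+N(r)]^2,
\]
and (\ref{irr}) follows by induction. The same estimate shows that $g(Br)$ is finite, so $g$ passes through $g_*$ continuously.

Cutting a cluster at its largest gap gives the exact equation
\begin{equation}
\partial_lG=b\,G^2\,\overline Q,
\label{flow}
\end{equation}
where the bar averages over two independent pieces with label $12$ and law $\mu_r/G$. By (\ref{irr}), $\overline{\sigma^ae^\sigma}\le Cg$. Then (\ref{cut2}) gives $\overline Q=1+O(\omega g+e^{-\kappa l})$. In particular $\partial_lg\ge g^2/2$ for $l\ge C$. Hence $\int g^{3/2}dl$ and $\int g^2dl$ are bounded over the range $g\le g_*$.

In class I, Cauchy--Schwarz gives $\int\omega g\,dl\le C$. Since $b$ is nondecreasing, (\ref{flow}) integrates to
\begin{equation}
\frac1\gamma=\int_0^lb\,dl'+b(l)\Big[\frac1g+O(1)\Big].
\label{solI}
\end{equation}

In class II we need the term of order $g$ in $\overline Q$. Let $xr$ be the largest gap inside $\tau_-$ and $\tau_+$. By (\ref{cut2}) and by (\ref{irr}) at scale $\sqrt r$, configurations with $x\le r^{-1/2}$ contribute $O(r^{-a/2})$ to $\overline Q-1$. The others are cut once more, at that gap, and contribute
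\begin{equation}
2g(r)\int_{r^{-1/2}}^1\frac{dx}{x}\Big[\frac{G(xr)}{G(r)}\Big]^3\,\overline{Q'(Q-1)}.
\label{two}
\end{equation}
Here $Q'$ is the ratio belonging to the new cut, and the bar now averages over three independent pieces at scale $xr$. Let $\sigma xr$ be the sum of their diameters, and put $\Psi(x)=[1-\rho(x)^2]^{-n/2}-1=O(x^{2/n})$. We have
\[
|Q'(Q-1)-\Psi(x)|\le C\min\big\{x^ae^\sigma,\ \sigma^ae^\sigma+r^{-\kappa/2}\big\}.
\]
The first bound follows from (\ref{cut1}) for $Q'$ and (\ref{cut2}) for $Q$. For $\sigma\le c$, the second follows from (\ref{cut3}) for $Q'Q$ and (\ref{cut2}) for $Q'$. For $\sigma>c$ it follows from the first. By (\ref{irr}), the averaged error is at most $Cx^{a/2}(g^{1/2}+r^{-\kappa/4})$. Also $0\le1-G(xr)/G(r)\le Cg\ln(1/x)$ by (\ref{flow}). Since $\Psi(x)=\Psi(1/x)$, we have $2\int_0^1\Psi\,dx/x=\eta$, and (\ref{two}) yields
\begin{equation}
\partial_lg=g^2\,[1+\eta g+O(g^{3/2}+e^{-cl})].
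\label{beta}
\end{equation}
Thus $1/g+\eta\ln g+l$ has a derivative with bounded integral, and equals $1/g_0+\eta\ln g_0+O(1)$, where $g_0=b\gamma$. Also $1/g_0\asymp l+1/g$, so that $\ln(1/g_0)=\ln(1+l)+O(\ln(1/g))$.

The two solutions can now be written together. Put $y(l)=\int_0^lb\,dl'$ in class I and $y(l)=b\,[l+\eta\ln(1+l)]$ in class II. Then $b\le y'\le Cb$, and
\[
\frac1\gamma=y(l)+b(l)\Big[\frac1g+O\Big(\ln\frac1g\Big)\Big]\qquad\text{for }g\le g_*.
\]
Taking $g_*$ small and then a constant $x_0$ large, we conclude that for all $l\ge0$ and $x\ge x_0$,
\begin{equation}
\gamma=\gamma(l,x)\equiv\frac1{y(l)+xb(l)}\quad\Longrightarrow\quad\frac1{2x}\le g(e^l)\le\frac2x.
\label{tune}
\end{equation}
Indeed, $g$ starts below $g_*$. If it reached $g_*$ before $l$, we would have $1/\gamma\le y(l)+2b(l)/g_*$, which is excluded for $x_0>2/g_*$.

For the physical coupling, define $l_*$ by $y(l_*)=1/\gamma$. Then $e^{l_*}\asymp L_*$, and $l_*\to\infty$ as $\gamma\to0$ by (\ref{slow}). For $l\le l_*$ we have $\gamma=\gamma(l,x)$ with $x\ge l_*-l$. By continuity, $\gamma=\gamma(l_0,x_0)$ for some $l_0\in[l_*-x_0,l_*]$.

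\medskip
{\it Crossover in the wandering:}
Take length $r=e^l$, a soft start, and coupling $\gamma(l,x)$ with $x\ge x_0$. Write $M_j=\EE Z_r^j$, and let $O_*=\sin(q\cdot[u(r)-u(0)])$ with $|q|^2=1/V(r)$. After increasing $x_0$, we have
\begin{equation}
\frac cx\le\EE\,(Z_r\langle O_*\rangle)^2\le M_2-1\le\frac Cx,\qquad M_3\le C,
\label{mom}
\end{equation}
where the first inequality requires $l\ge C$.

The relative starting positions have density at most $Cp(r)^d$. Hence $M_2-1$ and $M_3-1$ are at most $C(g+N)$, which gives the upper bounds. For any $|O|\le1$, the variance of $Z_r\langle O\rangle$ is $E[O(u)O(u')(e^{\gamma R}-1)]\le M_2-1$. This gives the middle inequality, because $EO_*=0$.

For the lower bound, put $X=u-u'$ and $Y=X(r)-X(0)$. Since $u+u'$ is independent of $X$,
\[
\EE\,(Z_r\langle O_*\rangle)^2=\tfrac12E\big[(\cos q\cdot Y-e^{-1})\,e^{\gamma R}\big].
\]
Every cluster contributes a nonnegative amount. To see this, represent each $\varphi$ by its nonnegative Fourier transform. For a centered variable $\Xi$ jointly Gaussian with $Y$, we have
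$E[e^{i\Xi}\cos q\cdot Y]=e^{-1}\cosh[{\rm Cov}(\Xi,q\cdot Y)]\,Ee^{i\Xi}\ge e^{-1}Ee^{i\Xi}$.

Keep only clusters with $z_1\in[r/3,r/2]$ and $s\le\sigma_0r$, for a small constant $\sigma_0$. Let $Y_1,Y_2$ be the increments of $X$ before and after the cluster. Decouple the cluster from $(Y_1,Y_2)$ as in the proof of (\ref{cut3}), which is allowed because $1+\cos q\cdot Y$ is doubly positive. Then replace the end separations $\zeta$ by zero. Up to an error $O(\sigma_0^a+r^{-\kappa/2})p(r)w(\tau)$, the expectation for this cluster becomes
\[
\tilde p\,w(\tau)\big\{E[\cos q\cdot(Y_1+Y_2)\mid X(0)+Y_1=0]-e^{-1}\big\},
\]
where $\tilde p\ge2^{-n/2}p(r)$ is the density of $X(0)+Y_1$ at the origin. Per component, $Y_1+Y_2$ has variance $2V(r)[1+O(\sigma_0^a)]$, and its covariance with $Y_1$ is at least $V(z_1)\ge V(r)/3$. The variance of $X(0)+Y_1$ is at most $4V(r)$, so conditioning lowers that of $Y_1+Y_2$ by at least $V(r)/36$. For small $\sigma_0$ and large $r$, the expectation is therefore at least $cp(r)w(\tau)$. By (\ref{irr}), the clusters with $s\le\sigma_0r$ carry at least half of $G$ once $x_0$ is large. Their total contribution is at least $cg$, which completes the proof of (\ref{mom}).

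Since $|\langle O\rangle-EO|\le|Z_r-1|+|Z_r\langle O\rangle-EO|$, we obtain $W(r)\le C(l_*-l)^{-1/2}$ for $l\le l_*-x_0$. At $l=l_0$, H\"older's inequality gives
\[
W(r)\ge\EE\langle O_*\rangle^6\ge\frac{[\EE\,(Z_r\langle O_*\rangle)^2]^3}{M_3^2}\ge c.
\]
This proves both statements about $W$.

\medskip
{\it Lower bound on the pinning length:}
We return to $u(0)=0$. Let $t_l=\gamma(l,x_0)$ and $f^{(2)}_L(t)=\frac12\ln Ee^{tR}$. Removing the interaction on $[0,1]$ changes $f_L^{(2)}$ by a bounded amount. For $z_1\ge1$, the proof of (\ref{cut1}), with $\tau_-$ replaced by the point $0$, bounds the term of a cluster by $Ce^{C\sqrt L}w(\tau)$. Cutting at all gaps longer than $r=e^l$ and using (\ref{chain}) gives
\[
Ee^{t_lR}\le C+\frac{Ce^{C\sqrt L+L/2r}}{p(r)}\sum_{j\ge1}\frac{(CgL/r)^j}{j!}.
\]
Hence $\limsup_Lf_L^{(2)}(t_l)/L\le Ce^{-l}$.

We transfer this to $f_L$ by the replica coupling method \cite{GT,Ton,Lac}. A single application loses a factor $l$, so we iterate it over scales. Let $H_t$ have covariance $tR$, and put
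\[
\Omega(t,\lambda)=\tfrac12\EE\ln E\exp[H_t(u)+H_t(u')-t\varphi(0)L+\lambda R(u,u')].
\]
Gaussian integration by parts and $R\ge0$ give $\partial_t\Omega\le\partial_\lambda\Omega$ and $f_L'(t)=\partial_\lambda\Omega(t,0)$. The first relation implies $\Omega(t,\lambda)\le f_L^{(2)}(t+\lambda)$. Since $\Omega(t,0)=-f_L(t)$, convexity in $\lambda$ gives $\lambda f_L'(t)\le f_L^{(2)}(t+\lambda)+f_L(t)$. Taking $\lambda=t'-t$ shows that $(t'-t)[f_L(t)+f_L^{(2)}(t')]$ is nonincreasing in $t<t'$. For $F=\limsup_Lf_L/L$, $l\ge1$ and $t<t_l$, it follows that
\[
F(t_l)\le\frac{t_{l-1}-t}{t_{l-1}-t_l}\,[F(t)+Ce^{-l}].
\]
Note that $1/t_l-1/t_{l-1}\ge b(l-1)$. For $t=0$ the ratio is at most $Cl$, so $e^lF(t_l)\le Cl$. For $t=t_{l+h}$ it is at most $C(h+x_0)b(l+h)/b(l-1)$. By (\ref{slow}), this is below $e^h/2$ for a large constant $h$. Thus
\[
e^lF(t_l)\le\tfrac12e^{l+h}F(t_{l+h})+C.
\]
After $j$ iterations the remainder is at most $C2^{-j}(l+jh)$, which tends to zero. Hence $F(t_l)\le Ce^{-l}$, and $l=l_0$ gives the last inequality in (\ref{main}).

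\medskip
{\it Upper bound on the pinning length:}
We use fractional moments, coarse graining and a change of measure, as in Refs.~\cite{Lac,BL,BCT}. For a path $v$, let $\PP_v$ be the disorder law tilted by $e^{H(v)}$. We need an event that is rare under $\PP$ but not under $\PP_v$. We construct it by splitting off a small part of the disorder, an idea suggested by the conditional chaos structure found by Clark and Tsai \cite{CT}.

Let $D$ be large. Until $D$ is fixed, no constant depends on it. There is an $l\in[l_*+D,\,l_*+D(AD+2)]$ with
\begin{equation}
y(l)-y(l_*)\ge cD\,b(l).
\label{window}
\end{equation}
In class II take $l=l_*+D$. In class I, consider the first $\lceil AD\rceil+1$ intervals of length $D$ beyond $l_*$. One of them has $\int\theta^2dl\le1/D$, hence $\int\theta\,dl\le1$. On it $b$ varies by a bounded factor, and we take its right end.

Put $r=e^l$, $\nu=b(l)/y(l)^2$, $\gamma_0=\gamma(l,2x_0)$ and $\gamma_1=\gamma-\gamma_0$. By (\ref{window}), $y(l)\ge b(l)$ and $\gamma_1\ge cD\nu$. Also $\gamma(l,x_0)-\gamma_0\ge c\nu$ and $\gamma_0-\gamma(l,x)\le x\nu$. By (\ref{mom}), $M_2(\gamma_0)-M_2(\gamma(l,x))\ge c$ for a large constant $x$. Convexity of $M_2$ then gives the first inequality below. The other two follow from (\ref{mom}) at $\gamma(l,x_0)$ and $c\nu R\le e^{c\nu R}$:
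\begin{equation}
\frac c\nu\le E[Re^{\gamma_0R}]\le\frac C\nu,\qquad
E[R_{13}R_{23}\,e^{\gamma_0(R_{12}+R_{13}+R_{23})}]\le\frac C{\nu^2}.
\label{der}
\end{equation}
All strings here have length $r$ and a soft start.

Split the potential into independent parts, $H=H_0+H_1$, with couplings $\gamma_0$ and $\gamma_1$. Define
\[
S=E_u[e^{H_0(u)-\gamma_0\varphi(0)r/2}H_1(u)],\qquad
\Lambda(v)=E_u[e^{H_0(u)-\gamma_0\varphi(0)r/2}R(u,v)].
\]
By (\ref{der}), $\EE S^2\le C\gamma_1/\nu$. Under $\PP_v$ and given $H_0$, the variable $S$ is Gaussian with mean $\gamma_1\Lambda(v)$. If $v$ is a free string with a soft start, the two expectations in (\ref{der}) are the first two moments of $\Lambda(v)$ under $E_v\PP_v$. By the Paley--Zygmund inequality, $\Lambda\ge c_1/\nu$ with probability at least $c$, for some constant $c_1>0$. The event $\mathcal E=\{S\ge c_1\gamma_1/\nu\}$ therefore satisfies
\begin{equation}
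\PP(\mathcal E)\le C/D,\qquad E_v\PP_v(\mathcal E)\ge c.
\label{test}
\end{equation}

Let $\pi(v)$ be $\PP_v(\mathcal E)$ averaged over $v(0)$ alone. It depends only on the increments of $v$, and $E\pi\ge c$. Add to the disorder independent centered Gaussian vectors $\mathbf n_j$ of variance $2V(r)$ per component. Let $\mathcal E_{j,\mathbf x}$ be the translate of $\mathcal E$ to the block $[jr,(j+1)r]$ and the center $\mathbf x+\mathbf n_j$. If $|v(jr)-\mathbf x|^2\le nV(r)$, the density of $v(jr)-\mathbf x-\mathbf n_j$ is at least $c$ times that of the soft start. In that case $\PP_v(\mathcal E_{j,\mathbf x})\ge c\pi_j$, where $\pi_j$ is $\pi$ evaluated on block $j$.

In place of the Markov property we use the Gaussian H\"older inequality \cite{CDP}. It states that if jointly Gaussian centered vectors $X_j$ have a covariance bounded by twice its block-diagonal part, then
\begin{equation}
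E\prod_jF_j(X_j)\le\prod_j\,[EF_j(X_j)^2]^{1/2}\qquad\text{for }F_j\ge0.
\label{holder}
\end{equation}
For functions $f_j$ with disjoint supports, at most two of the differences $f_j(z)-f_j(z')$ are nonzero. Then (\ref{form}) gives $\cV(\sum f_j)\le2\sum\cV(f_j)$. By finite-dimensional approximation, (\ref{holder}) thus holds for functionals of the increments on disjoint intervals.

Group the blocks into segments of $J$ blocks each, and put $\Xi_J=\sqrt{V(Jr)}\le\sqrt{JV(r)}$. For $\mathbf x\in\Xi_J\mathbb Z^n$, let $\mathcal B_{i,\mathbf x}$ be the union of the events $\mathcal E_{j,\mathbf x'}$ with $j$ in segment $i$, $\mathbf x'\in\sqrt{V(r)}\,\mathbb Z^n$ and $|\mathbf x'-\mathbf x|\le2J\Xi_J$. By (\ref{test}), $\PP(\mathcal B_{i,\mathbf x})\le CJ^{1+3n/2}/D$. We choose $D=D(J)$ so that this is at most $1/J$.

Let $\mathbf x_i$ be the point of $\Xi_J\mathbb Z^n$ nearest to $v(iJr)$. Put $\chi_i=1$ if $|v(jr)-v(iJr)|>J\Xi_J$ for some $j$ in segment $i$, and $\chi_i=\prod_j(1-c\pi_j)$ otherwise. The disorder in different blocks is independent under $\PP_v$, so $\PP_v(\mathcal B_{i,\mathbf x_i}^c)\le\chi_i$. Chebyshev's inequality and (\ref{holder}) give $E\chi_i\le n/J+(1-c)^{J/2}$.

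For $L=mJr$, split $Z_L=\sum_{\mathbf X}Z_{\mathbf X}$ according to the coarse path $\mathbf X=(\mathbf x_0,\dots,\mathbf x_m)$. Let $\Pi_{\mathbf X}$ be a product with one factor $1/J$ for each $i<m$ at which $\mathcal B_{i,\mathbf x_i}$ occurs. Then $\EE\,\Pi_{\mathbf X}^{-1}\le2^m$, and Cauchy--Schwarz gives
\[
\big(\EE\sqrt{Z_{\mathbf X}}\big)^2\le2^m\,\EE[\Pi_{\mathbf X}Z_{\mathbf X}]\le2^mE\Big[\mathbf 1_{\mathbf X}\prod_i(J^{-1}+\chi_i)\Big].
\]
We use $\sqrt{Z_L}\le\sum\sqrt{Z_{\mathbf X}}$ and apply Cauchy--Schwarz to the sum with the weights $\prod_ie^{-|\mathbf x_{i+1}-\mathbf x_i|/\Xi_J}$, whose total is at most $C^m$. Together with (\ref{holder}), this yields
\[
\big(\EE\sqrt{Z_L}\big)^2\le C^mE\prod_i(J^{-1}+\chi_i)\,e^{|v((i+1)Jr)-v(iJr)|/\Xi_J}
\le\big\{C\,[E(J^{-1}+\chi_0)^4]^{1/4}\big\}^m.
\]
The constant $C$ does not depend on $J$. We now fix $J$, and with it $D$, so that the right side is at most $e^{-m}$. Jensen's inequality gives $f_L\ge m=L/Jr$. Since $Z_L$ is a martingale in $L$, $f_L$ is nondecreasing, and so $\liminf f_L/L\ge1/Jr\ge c/L_*$. This completes the proof of the theorem.

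\medskip
{\it Applications:}
For local elasticity, $V=Tz/\epsilon$ and $\theta=0$, and (\ref{LI}) gives
\begin{equation}
L_c\asymp\frac{\epsilon\xi^2}{T}\exp\frac{4\pi T^3}{\epsilon\Delta}.
\end{equation}
This is the continuum counterpart of Refs.~\cite{BCT,BN}. In the model of Ref.~\cite{GB}, the coefficient is thus $4\pi$ rather than $32/\pi$, and the prefactor is just the microscopic length $\ell$.

Next consider a London-type line tension with core contribution $\epsilon_c>0$ and screening length $\lambda_L\in(\xi,\infty]$,
\[
\epsilon(k)=\epsilon_c+\frac{\epsilon_0}{2}\ln\frac{k^2+\xi^{-2}}{k^2+\lambda_L^{-2}}.
\]
We let $T\to\infty$ with the other parameters fixed. Since $\epsilon(k)$ is a Stieltjes function of $k^2$, so is $1/[k^2\epsilon(k)]$ \cite{SSV}. That is, $T/[k^2\epsilon(k)]=\int\varrho(dt)/(k^2+t^2)$, which is the representation of $V'$ required in class I. The measure $\varrho$ has mass $T/\epsilon_c$ and compact support. Hence $\theta$ is independent of $T$ and is $O(z)$ at small $z$.

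For $\lambda_L=\infty$, the discontinuity across the cut gives, for $t<1/\xi$,
\[
\varrho(dt)=\frac{T\epsilon_0}{[\epsilon_c+\frac12\epsilon_0\ln(\xi^{-2}t^{-2}-1)]^2+\pi^2\epsilon_0^2/4}\,\frac{dt}{t}.
\]
At large $z$ it follows that $\theta=O(1/\ln(z/\xi))$, so the line is in class I, and that $Tz/V(z)=\epsilon_0\ln(z/\xi)+O(1)$. Equation (\ref{LI}) becomes $\frac12\epsilon_0\ln^2(L_*/\xi)+O(\ln(L_*/\ell))=4\pi T^3/\Delta$, with $\ell\asymp1/T$. Therefore
\begin{equation}
L_c\asymp\xi\exp\Big[\Big(\frac{8\pi T^3}{\epsilon_0\Delta}\Big)^{1/2}\Big].
\end{equation}
For finite $\lambda_L$, the measure $\varrho$ has an isolated atom $T/\epsilon(0)$ at the origin. Then $\theta$ decays exponentially and $Tz/V(z)=\epsilon(0)+O(1/z)$, so that
\[
L_c\asymp\xi\Big(\frac{\epsilon_c\xi}{T}\Big)^{\epsilon_c/\epsilon(0)}\exp\frac{4\pi T^3}{\epsilon(0)\Delta}.
\]
Screening restores the $T^3$ law, but the dispersion still changes the power of $T$ in the prefactor.

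In class II, successive increments remain anticorrelated on all scales. This produces the cubic term in (\ref{beta}) and the prefactor $g_0^\eta$ in (\ref{LII}). For $n=4$, the substitution $x=4t^2/(1-t^2)^2$ gives
\[
\eta=2\int_0^1\Big[\frac1{1+t}+\frac{t^2-t}{(2+t+t^2)^2}\Big]dt
=2\ln2-\frac47+\frac{20}{7^{3/2}}\arctan\frac{\sqrt7}{5}\approx1.34.
\]

Reference \cite{GB} asked whether four-replica terms affect the prefactor. Our theorem concerns the quenched system itself, and it shows that in both classes the two-replica flow fixes $L_c$ up to a constant factor. We have not determined that factor, nor shown that $f_L/L$ converges. We have also assumed short-range disorder. The slowly decaying correlators that arise for flux lines have been studied for local elasticity \cite{GB,MGB,BC}, and combining them with dispersion remains open.

\end{document}
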